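\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nott}{Notation}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_{\gp}}
\newcommand{\qp}{q_{\gp}}
\newcommand{\bk}{{\bar k}}
\newcommand{\hK}{{\widehat K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\Ap}{A_{\gp}(\cE)}
\newcommand{\ap}{a_{\gp}}
\newcommand{\bp}{b_{\gp}}
\newcommand{\Np}{N_{\gp}}
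\newcommand{\fr}{\mathrm{Frob}_{\gp}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\fib}{\mathrm{fib}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\dvs}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator*{\ord}{ord}

\title{\bf Prime Divisors and the Rank of an Elliptic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An equation
$$
y^2=x^3+Ax+B,\qquad 4A^3+27B^2\neq 0,
$$
with integer coefficients defines an elliptic curve over $\Q$. When $A$ and $B$
are functions on a variety $\cS$ over a number field $k$, the same equation
describes a family of elliptic curves $\cE\to\cS$. The role of the rational
points is then played by the group $\cE(\cS/k)$ of rational sections. Its rank
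is expected to appear as a bias in $\Ap$, the average of the traces of
Frobenius on the fibers modulo a prime $\gp$. We give a short proof of the
following precise form of this expectation.

\begin{thm}[Wazir \cite{w1}]\label{main}
Suppose that $\cE\to\cS$ is a non-split elliptic threefold over a number field
$k$, and that $\cE/k$ and $\cS/k$ satisfy Tate's Conjecture. Then, with $\qp$
denoting the norm of $\gp$,
$$
\res_{s=1}\sum_{\gp}-\Ap\frac{\log\qp}{\qp^{s}}=\rank\cE(\cS/k).
$$
\end{thm}

\subsection{History of the problem}

For a one-parameter family over $\Q$, Nagao \cite{nag} was led by examples to
the formula
$$
\lim_{X\to\infty}\frac1X\sum_{p\le X}-A_p(E)\log p=\rank E(\Q(T)).
$$
Rosen and Silverman \cite{rs} replaced the limit by a residue, and derived the
resulting statement for elliptic surfaces from Tate's Conjecture. Wazir
\cite{w1} carried this over to threefolds. She treated the singular fibers
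type by type, using Tate's algorithm and an effective Chebotarev theorem.

That case analysis was later replaced by the Lang--Weil estimate, in papers of
Wazir \cite{w2} and of Hindry, Pacheco and Wazir \cite{hpw} on fibrations of
arbitrary dimension (see also \cite{hp} for fibered surfaces). These are the
simplest earlier proofs of Theorem \ref{main} known to us. They keep three
constructions from the original:
\begin{enumerate}
\item[(a)] an intersection pairing with values in $\pic(\cS)$, together with a
negativity theorem for fibral divisors;
\item[(b)] the Chow trace, and an exact sequence of Picard varieties proved by
means of (a);
\item[(c)] the Galois module of geometric fibral components, which is split
off from the N\'eron--Severi group, compared with point counts modulo $\gp$,
and evaluated through its Artin $L$-series.
\end{enumerate}
The proof below needs none of the three.

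\subsection{Outline of the Proof}

We count prime divisors over $k$, and do not break them into geometric
components. Let $r$ be the number of prime divisors of $\cS$ inside the
discriminant locus $\Delta$, and let $R$ be the number of prime divisors of
$\cE$ lying over $\Delta$. The singular fibers enter only through the integer
$R-r$.
\begin{enumerate}
\item Since $\cE$ is not split, $\cE$ and $\cS$ have the same $\pic^0$, and
hence the same $H^1$.
\item Restriction of divisors to the generic fiber gives
$$
\rank\cE(\cS/k)=\rank\NS(\cE/k)-\rank\NS(\cS/k)-1-R+r.
$$
\item The normalized point count of any prime divisor has residue $1$, because
a Dedekind zeta function has a simple pole.
\item Counting the points on the smooth fibers expresses $-\Ap$, up to a
negligible error, as a sum of five terms. Their residues are the five terms
on the right in Step 2.
\end{enumerate}

\begin{remark}
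The individual ideas have earlier sources, and our contribution is to combine
them so that (a)--(c) drop out. Counting points in two ways goes back to
\cite{rs}, and the use of Lang--Weil over $\Delta$ to \cite{w2,hpw}.
Restriction to the generic fiber, together with the vanishing of a finitely
generated divisible group, is the method by which Kahn \cite{kahn} obtains
Shioda--Tate formulas for abelian schemes. The argument with torsion points in
Section \ref{s:coh} is the classical proof of Chow's theorem on subgroups of
a constant abelian variety.

The principle that a prime divisor contributes equally to a rank and to the
order of a zeta function is Tate's \cite{tate}, and is written out in
\cite{ekq}. In that form it presupposes the continuation of the whole zeta
function, including the $L$-function of $H^1$ at its central point, which is
not among our hypotheses. Here the $H^1$ terms cancel before any residue is
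taken.
\end{remark}

\begin{remark}
The argument is the same in every dimension, so we give it for elliptic
$n$-folds. It does not use the standing assumptions of \cite{w1} that the zero
section is everywhere defined and that $\cE(k)\neq\emptyset$. This generality
is already available in \cite{hpw}.
\end{remark}

\section{Basic Definitions and Notation}

This section fixes the terminology, states the general theorems that we quote,
and proves two lemmas. Throughout, $k$ is a number field, $G=\gal(\bk/k)$, and
a \emph{variety} is geometrically integral. We abbreviate $\qp=\#\Fp$ to $q$.
Implied constants never depend on $\gp$.

\subsection{Elliptic $n$-Folds}

\begin{defn}
An {\bf elliptic $n$-fold} over $k$ is a flat morphism $\pi:\cE\to\cS$ of
smooth projective $k$-varieties, of dimensions $n$ and $d=n-1\ge1$, whose
generic fiber is an elliptic curve $E$ over $K=k(\cS)$. Its group of rational
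sections is $\cE(\cS/k)=E(K)$.

It is {\bf split} if $\cE_\bk$ is birational over $\cS_\bk$ to
$E_0\times\cS_\bk$ for some elliptic curve $E_0/\bk$. Equivalently, $E$ and
$E_0$ become isomorphic over $\hK=\bk(\cS)$.
\end{defn}

From now on $\pi$ is a non-split elliptic $n$-fold. Its fibers have pure
dimension one by flatness, and are geometrically connected by Zariski's
connectedness theorem.

\begin{nott}
Let $\Delta\subsetneq\cS$ be the closed set of points with non-smooth fiber,
and put $Z=\pi^{-1}(\Delta)$. Let $r$ be the number of prime divisors of $\cS$
contained in $\Delta$, and $R$ the number of prime divisors of $\cE$ contained
in $Z$. These divisors are irreducible over $k$, but need not be so over
$\bk$.
\end{nott}

\subsection{Integral Models}

A quasi-projective $k$-scheme $Y$ has a model over the integers of $k$ with
finitely many primes inverted, and any two models agree at almost all primes.
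The reduction $\tilde Y$ and the number
$$
\Np(Y)=\#\tilde Y(\Fp)
$$
are therefore defined for almost all $\gp$. Projectivity, flatness,
smoothness, and the dimension and geometric irreducibility of fibers all pass
to the model once finitely many more primes are inverted
\cite[\S\S8, 9, 17.7]{ega}. We discard such finite sets of primes without
comment, since they affect no residue. In particular, $\cE$ and $\cS$ have good
reduction, $\tE\to\tS$ is flat, its fibers outside $\tD$ are geometrically
irreducible, and $\tilde Z$ is the inverse image of $\tD$.

\subsection{Frobenius Trace Values}

\begin{defn}
For $x\in\tS(\Fp)$, let $m_x$ count the geometric irreducible components of
$\tE_x$ that are defined over $\Fp$. As in \cite{w1}, set
$$
\ap(\cE_x)=1+qm_x-\#\tE_x(\Fp),\qquad
\Ap=\frac1{q^{d}}\sum_{x\in\tS(\Fp)}\ap(\cE_x).
$$
For a smooth projective variety $X/k$, let $\ap(X)$ and $\bp(X)$ be the traces
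of the geometric Frobenius $\fr$ on $H^1_\et(X_\bk,\Q_l)$ and
$H^2_\et(X_\bk,\Q_l)$.
\end{defn}

We quote two standard estimates.

\begin{thm}[Lang--Weil \cite{lw}]\label{LW}
Let $Y\to T$ be a quasi-projective morphism of schemes of finite type over
$\Z$, with fibers of dimension at most $m$. For $t\in T(\F_q)$, let $c_t$ be
the number of $m$-dimensional geometric irreducible components of $Y_t$ that
are defined over $\F_q$. Then, uniformly in $q$ and $t$,
$$
c_t=O(1)\qquad\text{and}\qquad \#Y_t(\F_q)=c_tq^m+O(q^{m-1/2}).
$$
\end{thm}

In \cite{lw} the estimate is stated for one geometrically irreducible
projective variety, with a constant depending on its degree, its dimension and
the ambient dimension. The form above follows in the usual way. B\'ezout's
theorem bounds the number and degrees of the components, of their intersections
and of their boundaries, and a rational point on a component not defined over
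$\F_q$ also lies on a conjugate component.

\begin{thm}[Grothendieck, Deligne \cite{del}]\label{GD}
Let $X/k$ be a smooth projective variety of dimension $e$. For almost all
$\gp$, the characteristic polynomial of $\fr$ on $H^i_\et(X_\bk,\Q_l)$ has
integer coefficients, its complex roots have absolute value $q^{i/2}$, and
$$
\Np(X)=q^e-\ap(X)q^{e-1}+\bp(X)q^{e-2}+O(q^{e-3/2}).
$$
\end{thm}

The displayed terms are the top three in the Lefschetz formula, since
Poincar\'e duality matches an eigenvalue $\alpha$ on $H^i$ with the eigenvalue
$q^e/\alpha=q^{e-i}\bar\alpha$ on $H^{2e-i}$.

\subsection{Mean Values}

\begin{defn}
A bounded family of complex numbers $u_\gp$ has {\bf mean value}
$M(u_\gp)=\lambda$ if
$$
\sum_\gp u_\gp\frac{\log q}{q^{s}}-\frac{\lambda}{s-1}
\qquad(\mathrm{Re}\,s>1)
$$
extends holomorphically to a neighborhood of $s=1$.
\end{defn}

The mean value is linear. It is $0$ when $u_\gp=O(q^{-1/2})$, because the
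series then converges absolutely for $\mathrm{Re}\,s>1/2$.

\begin{lemma}\label{euler}
Let $L(s)=\prod_\gp\prod_j(1-\alpha_{\gp,j}q^{-s})^{-1}$, where
$|\alpha_{\gp,j}|=1$ and the number of indices $j$ is bounded. If $L$ extends
meromorphically to a neighborhood of $s=1$, then
$$
M\Big(\sum_j\alpha_{\gp,j}\Big)=-\ord_{s=1}L(s).
$$
\end{lemma}

\begin{proof}
We have $-L'/L=\sum_{\gp,j}\sum_{i\ge1}\alpha_{\gp,j}^i\,q^{-is}\log q$, and
the terms with $i\ge2$ converge absolutely for $\mathrm{Re}\,s>1/2$.
\end{proof}

For example, the simple pole of the Dedekind zeta function of $k$ gives
$M(1)=1$.

\subsection{Picard Groups}

Let $X$ be a smooth projective variety over $\kappa=k$ or $\bk$. We write
$\pic(X)$ for the group of classes of divisors defined over $\kappa$, and
$\pic^0(X)$ for the subgroup of classes algebraically equivalent to zero over
$\bk$. The quotient is $\NS(X/\kappa)$. We use the following general facts.
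\begin{enumerate}
\item[(P1)] $\NS(X/\kappa)$ is finitely generated \cite[XIII.5.1]{sga6}.
\item[(P2)] $\pic^0(X_\bk)$ is the group of $\bk$-points of an abelian
variety, the Picard variety, and so is divisible. The Picard variety is
functorial and commutes with extension of the ground field \cite{kl}.
\item[(P3)] For $X/k$, the map $\pic(X)\to\pic(X_\bk)$ is injective, by
Hilbert's Theorem 90. Every $G$-invariant class has a positive multiple in the
image, namely the class of the sum of the conjugates of a divisor representing
it.
\end{enumerate}
Summing conjugates also shows that $\NS(X/k)$ and $\NS(X/\bk)^G$ have the same
rank.

\begin{lemma}\label{pic}
Restriction $\pic(\cE)\to\pic(E)$ is surjective. If $\pic^\fib(\cE)$ denotes
its kernel, then $\pi^*:\pic(\cS)\to\pic^\fib(\cE)$ is injective, and its
cokernel is finitely generated of rank $R-r$. The same holds over $\bk$, with
$R$ and $r$ counted over $\bk$.
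\end{lemma}

\begin{proof}
The argument is the same over both fields.
\begin{enumerate}
\item Let $\dvs^\fib(\cE)$ be the free group on the prime divisors that do not
dominate $\cS$. The other prime divisors correspond to the closed points of
$E$, so $\dvs(\cE)=\dvs^\fib(\cE)\oplus\dvs(E)$. As $\cE$ and $E$ have the
same function field, restriction is surjective, and its kernel consists of the
classes of fibral divisors. A function whose divisor is fibral has no pole on
$E$, and so lies in $K^*$. Thus
$$
\pic^\fib(\cE)=\dvs^\fib(\cE)/\pi^*\dv(K^*),\qquad
\pic(\cS)=\dvs(\cS)/\dv(K^*).
$$
Since $\pi^*$ is injective on divisors, it is injective on classes, with
cokernel $\dvs^\fib(\cE)/\pi^*\dvs(\cS)$.

\item The fibers are curves, so each fibral prime divisor maps onto a prime
divisor $C$ of $\cS$. If $C\not\subset\Delta$, the fiber over the generic
point of $C$ is smooth and connected, so $\pi^*C$ is itself prime. Hence the
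cokernel is the free group on the $R$ prime divisors in $Z$, modulo the $r$
independent elements $\pi^*C$ with $C\subset\Delta$.\qedhere
\end{enumerate}
\end{proof}

\section{An Isomorphism of Picard Groups}\label{s:coh}

The hypothesis that $\cE$ is not split is used only through the next theorem.

\begin{thm}\label{pic0}
The map $\pi^*:\pic^0(\cS_\bk)\to\pic^0(\cE_\bk)$ is an isomorphism of
$G$-modules.
\end{thm}

\begin{proof}
The map is $G$-equivariant, and it is injective by Lemma \ref{pic}.
\begin{enumerate}
\item Let $P$ be the Picard variety of $\cE_\bk$. An elliptic curve is its own
Picard variety, so the natural $\hK$-morphism
$E_\hK\to\cE_\bk\times_\bk\hK$ induces a homomorphism $\psi:P_\hK\to E_\hK$.
On $P(\bk)$ it is restriction to the generic fiber.

In characteristic zero, a closed subgroup of an abelian variety is reduced and
is the closure of its geometric torsion points. All torsion points of $P_\hK$
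already lie in $P(\bk)$. Therefore $\ker\psi=H_\hK$ for a closed subgroup
$H\subset P$ defined over $\bk$. If $\psi$ were non-zero it would be
surjective, giving $E_\hK\cong(P/H)_\hK$, and $\cE$ would be split. So
$\psi=0$, and $\pic^0(\cE_\bk)\subset\pic^\fib(\cE_\bk)$.

\item The cokernel of the map in the theorem is thus a subgroup of
$\pic^\fib(\cE_\bk)/\pi^*\pic^0(\cS_\bk)$, which is finitely generated by
Lemma \ref{pic} and (P1). The cokernel is also divisible, by (P2). Hence it is
zero.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{ap}
$\ap(\cE)=\ap(\cS)$.
\end{cor}

\begin{proof}
The Kummer sequence identifies $H^1_\et(X_\bk,\Q_l(1))$, as a $G$-module, with
the rational $l$-adic Tate module of $\pic^0(X_\bk)$ \cite[III.4.19]{mil}.
\end{proof}

\section{A Shioda--Tate Formula over $k$}

We can now read off the Mordell--Weil rank from Lemma \ref{pic}.

\begin{thm}\label{ST}
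$\rank\cE(\cS/k)=\rank\NS(\cE/k)-\rank\NS(\cS/k)-1-R+r$.
\end{thm}

\begin{proof}
We compute the rank of $\pic(\cE)/\pi^*\pic^0(\cS)$ twice.
\begin{enumerate}
\item By Theorem \ref{pic0}, a class in $\pic^0(\cE)$ is, over $\bk$, the
pull-back of a $G$-invariant class in $\pic^0(\cS_\bk)$. By (P3), the group
$\pic^0(\cE)/\pi^*\pic^0(\cS)$ is therefore torsion. So the rank in question
is $\rank\NS(\cE/k)$.

\item By Lemma \ref{pic} and the isomorphism $\pic(E)\cong\Z\oplus E(K)$, the
successive quotients of
$$
\pi^*\pic^0(\cS)\subset\pi^*\pic(\cS)\subset\pic^\fib(\cE)\subset\pic(\cE)
$$
have ranks $\rank\NS(\cS/k)$, $R-r$ and $1+\rank E(K)$.\qedhere
\end{enumerate}
\end{proof}

\section{The Singular Fibers}

Here we show that the traces of the singular fibers are negligible, and that
the point counts of $Z$ and $\Delta$ recover the integers $R$ and $r$.

\begin{thm}\label{sing}
We have
$$
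\sum_{x\in\tD(\Fp)}\ap(\cE_x)=O(q^{d-1/2}),\qquad
M\Big(\frac{\Np(Z)}{q^{d}}\Big)=R,\qquad
M\Big(\frac{\Np(\Delta)}{q^{d-1}}\Big)=r.
$$
\end{thm}

\begin{proof}
All three statements come from Theorem \ref{LW}.
\begin{enumerate}
\item Applied to the model of $\pi$, that theorem gives
$\ap(\cE_x)=O(q^{1/2})$ uniformly in $x$. Applied to the model of $\Delta$, it
gives $\Np(\Delta)=O(q^{d-1})$. The first statement follows.

\item For the other two, let $Y$ be a quasi-projective $k$-scheme of dimension
at most $m$. We claim that $M(\Np(Y)/q^m)$ is the number of $m$-dimensional
irreducible components of $Y$ over $k$. We may take $Y$ reduced. Deleting a
closed subset of dimension less than $m$ changes $\Np(Y)/q^m$ by $O(1/q)$. So
we may assume that $Y$ is normal and of pure dimension $m$, and then, by
additivity, that it is irreducible.

\item Let $k'$ be the algebraic closure of $k$ in $k(Y)$. It is a number
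field, and its elements are regular on $Y$ by normality. Thus $Y$ is a
geometrically irreducible $k'$-scheme. Take a model of $Y$ over the integers
of $k'$, with finitely many primes inverted. Each point counted by $\Np(Y)$
lies over a prime $\gP\mid\gp$ of $k'$ whose residue degree $f_\gP$ over $\gp$
is $1$. If there are $\nu_\gp$ such primes, Theorem \ref{LW} applied at each
of them gives
$$
\Np(Y)/q^m=\nu_\gp+O(q^{-1/2}).
$$
The factor at $\gp$ of the Dedekind zeta function of $k'$ is
$$
\prod_{\gP\mid\gp}\ \prod_{\alpha^{f_\gP}=1}(1-\alpha q^{-s})^{-1},
$$
and the roots of unity $\alpha$ occurring here add up to $\nu_\gp$. This zeta
function has a simple pole at $s=1$, so $M(\nu_\gp)=1$ by Lemma \ref{euler}.
The claim follows.\qedhere
\end{enumerate}
\end{proof}

\section{The Main Theorem}

For a smooth projective variety $X/k$, put
$$
L_2(X,s)=\prod_\gp
\det\big(1-q^{-s}\fr\mid H^2_\et(X_\bk,\Q_l)\big)^{-1}.
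$$
As in \cite{tate}, the product omits a finite set of primes containing the bad
ones. The choice of this set is immaterial, since by Theorem \ref{GD} a good
factor has neither a zero nor a pole at $s=2$.

\begin{conj}[Tate's Conjecture {\cite[Conjecture 2]{tate}}]
The function $L_2(X,s)$ continues meromorphically to $\C$, and
$$
-\ord_{s=2}L_2(X,s)=\rank\NS(X/k).
$$
\end{conj}

By Theorem \ref{GD}, Lemma \ref{euler} applies to $L_2(X,s+1)$. The conjecture
for $X$ therefore gives
\begin{equation}\label{tate}
M\big(\bp(X)/q\big)=\rank\NS(X/k).
\end{equation}
Theorem \ref{main} is the case $n=3$ of the following statement.

\begin{thm}
Suppose that $\cE\to\cS$ is a non-split elliptic $n$-fold over a number field
$k$, and that $\cE/k$ and $\cS/k$ satisfy Tate's Conjecture. Then the series
below converges for $\mathrm{Re}\,s>1$, it continues to a neighborhood of
$s=1$ with at most a simple pole, and
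$$
\res_{s=1}\sum_{\gp}-\Ap\frac{\log\qp}{\qp^{s}}=\rank\cE(\cS/k).
$$
\end{thm}

\begin{proof}
We must show that $-\Ap$ is bounded and has mean value $\rank\cE(\cS/k)$.
\begin{enumerate}
\item For $x\notin\tD$ we have $m_x=1$, so
$-\ap(\cE_x)=\#\tE_x(\Fp)-(q+1)$. Sum over these $x$, and use Theorem
\ref{sing} for the others:
$$
-q^d\Ap=\Np(\cE)-\Np(Z)-(q+1)\big(\Np(\cS)-\Np(\Delta)\big)+O(q^{d-1/2}).
$$

\item Theorems \ref{GD} and \ref{LW} give
\begin{align*}
\Np(\cE)&=q^{d+1}-\ap(\cE)q^d+\bp(\cE)q^{d-1}+O(q^{d-1/2}),\\
(q+1)\Np(\cS)&=q^{d+1}-\ap(\cS)q^d+\bp(\cS)q^{d-1}+q^d+O(q^{d-1/2}),\\
(q+1)\Np(\Delta)&=q\Np(\Delta)+O(q^{d-1}).
\end{align*}
The terms in $\ap$ cancel by Corollary \ref{ap}, and we are left with
\begin{equation}\label{five}
-\Ap=\frac{\bp(\cE)}{q}-\frac{\bp(\cS)}{q}-1
-\frac{\Np(Z)}{q^d}+\frac{\Np(\Delta)}{q^{d-1}}+O(q^{-1/2}).
\end{equation}

\item Every term on the right of (\ref{five}) is bounded. Taking mean values
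by (\ref{tate}) and Theorem \ref{sing}, we obtain
$$
M\big(-\Ap\big)=\rank\NS(\cE/k)-\rank\NS(\cS/k)-1-R+r.
$$
By Theorem \ref{ST}, this is $\rank\cE(\cS/k)$.\qedhere
\end{enumerate}
\end{proof}

\appendix
\section{Notation}

\begin{tabular}{ll}
$k$, $G$ & a number field and its absolute Galois group.\\
$\Fp$, $q=\qp$ & the residue field at $\gp$ and its cardinality.\\
$\pi:\cE\to\cS$ & a non-split elliptic $n$-fold, with $d=\dim\cS=n-1$.\\
$K$, $\hK$, $E$ & the fields $k(\cS)$ and $\bk(\cS)$, and the generic fiber.\\
$\Delta$, $Z$ & the discriminant locus and its inverse image in $\cE$.\\
$r$, $R$ & the numbers of prime divisors over $k$ in $\Delta$ and in $Z$.\\
$\Np(Y)$ & the number of $\Fp$-points on the reduction $\tilde Y$.\\
$\ap(X)$, $\bp(X)$ & the traces of Frobenius on $H^1$ and $H^2$.\\
$M(u_\gp)$ & the residue at $s=1$ of $\sum u_\gp q^{-s}\log q$.\\
$\pic^\fib(\cE)$ & the kernel of $\pic(\cE)\to\pic(E)$.
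\end{tabular}

\end{document}
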